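\documentclass[aps,prd,a4paper,11pt,nofootinbib]{revtex4-2}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exact results for the scattering of compact kinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat analytically the collisions of compact kinks in a periodic, piecewise parabolic potential, which have so far been studied by simulations and collective coordinates.
For every velocity $v$ we solve the first stage of the kink-kink collision in closed form.
With this solution we prove that the collision, previously reported to be elastic, is inelastic for every $v\ge 1/15$: the field never becomes a pair of unexcited kinks again.
We also find the outcome of fast collisions, with controlled errors in $\kappa=(1-v)/(1+v)$.
In both channels each soliton leaves with an explicit internal vibration, whose energy is $\pi^3(10-\pi^2)\kappa^2/60$ at leading order.
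A kink-antikink collision also leaves a wave between the solitons.
We prove that, after rescaling, it converges to the exact signum-Gordon shockwave, and that its leading amplitude is $[14\zeta(3)-\pi^4/6]\kappa^2$.
\end{abstract}

\maketitle

\section{Introduction}

Topological solitons behave in many ways like particles, but in non-integrable field theories their scattering is known mostly from simulations.
Compactons, which differ from the vacuum only on a bounded interval, are in one respect simpler than ordinary solitons.
They do not interact until they touch, so a collision has a sharp beginning and exact initial data.
In relativistic scalar theories they occur when the potential is V-shaped at its minima~\cite{Arodz}.

Hahne and Klimas~\cite{HK} simulated the collisions of compact kinks in a periodic potential made of parabolas.
They found that a kink-antikink pair is captured below $v\approx0.413$ and escapes above it.
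The escaping pair leaves a structure resembling the shockwave of the signum-Gordon model~\cite{AKT,HKS}, whose size was seen to decrease with $v$ but was not calculated.
For two kinks they saw no radiation and concluded that the collision is elastic.
The internal modes of the compact kink are those of an infinite square well~\cite{Bazeia,HK2}.
As far as we know, later studies of collisions in this kind of potential~\cite{HK2,Rafaj} have not determined analytically how strongly these modes or the shockwave are excited.

For smooth potentials there are analytic results at both ends of the velocity range.
Amin, Lim and Yang~\cite{ALY} expanded ultrarelativistic collisions around the free passage of the kinks and projected the correction onto the kink modes.
We borrow this idea, although their formal expansion assumes quadratic minima and does not apply directly here.
For slow kinks in the $\phi^6$ model, Moutinho~\cite{Moutinho} proved that the inelasticity is smaller than any power of $v$, leaving open whether it vanishes.
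Proofs of inelasticity exist for some other equations, such as the energy-critical wave equation in five dimensions~\cite{MM}.

In this work we obtain results for the model of ref.~\cite{HK} directly from the field equation, without simulations.
In section~\ref{sec:kinks} we write both collisions as characteristic problems in which the velocity enters only as a coupling constant.
In section~\ref{sec:kak} we derive the shockwave and the vibration of the solitons produced by a fast kink-antikink collision.
In section~\ref{sec:kk} we solve the first stage of the kink-kink collision, prove that the collision is inelastic for $1/15\le v<1$, and calculate the size of the effect for $v\to1$.
Section~\ref{sec:conclusions} lists what remains open.

\section{Compact kinks}
\label{sec:kinks}

The field equation is
\begin{equation}
 \eta_{tt}-\eta_{xx}+V'(\eta)=0,\qquad
 V(\eta)=\eta-\tfrac12\eta^2\ \text{ for }0\le\eta\le2,\qquad V(\eta+2)=V(\eta),
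 \label{eq:eom}
\end{equation}
with $V'(2k)=0$ at the vacua.
Two properties will be used throughout.
The force is bounded, $|V'|\le1$, and it is linear between the vacua:
\begin{equation*}
 V'(\eta)=S(\eta)-\eta,\qquad S(\eta)=2k+1\ \text{ for }2k<\eta<2k+2,\qquad S(2k)=2k .
\end{equation*}
The kink $K(x)$ equals $0$ for $x<0$, $1-\cos x$ for $0\le x\le\pi$, and $2$ for $x>\pi$.
Its mass is $M=\pi/2$.

Consider two solitons with velocities $\pm v$, $0<v<1$, which touch at $t=x=0$.
We define
\begin{equation*}
 \kappa=\frac{1-v}{1+v},\qquad \epsilon=1-\kappa,\qquad
 P=\frac{t+x}{2\sqrt\kappa},\qquad Q=\frac{t-x}{2\sqrt\kappa}.
\end{equation*}
With $\gamma=(1-v^2)^{-1/2}$ we have $\gamma v=\epsilon/(2\sqrt\kappa)$ and $\gamma(x+vt)=P-\kappa Q$.
For $t\le0$ the field is
\begin{equation}
 \eta=\begin{cases}
 2-K(P-\kappa Q)-K(Q-\kappa P)&\text{(kink-antikink)},\\
 K(P-\kappa Q)-K(Q-\kappa P)&\text{(kink-kink)}.
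 \end{cases}
 \label{eq:in}
\end{equation}

By a solution we mean a locally Lipschitz function that satisfies~\eqref{eq:eom} as a distribution, equals~\eqref{eq:in} for $t\le0$, and keeps the parity of~\eqref{eq:in} in $x$.
One is obtained by smoothing $V'$ and taking a limit.
Indeed, $|V'|\le1$ gives uniform Lipschitz bounds, and on the set where the limit equals $2k$ the derivative $\eta_{PQ}$ vanishes almost everywhere, in agreement with $V'(2k)=0$.
We do not assume uniqueness.
All statements below hold for every solution, and statements about derivatives hold almost everywhere.

\subsection{Characteristic problem}

In the new coordinates the equation is $\eta_{PQ}=-\kappa V'(\eta)$, so that
\begin{equation}
 \eta(P,Q)=\eta(P,0)+\eta(0,Q)-\eta(0,0)-\kappa\int_0^P\!dP'\!\int_0^Q\!dQ'\,V'(\eta).
 \label{eq:integral}
\end{equation}
Thus $\eta_P$ is Lipschitz in $Q$ and $\eta_Q$ is Lipschitz in $P$.
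The chain rule gives $\partial_Q\eta_P^2=-2\kappa\,\partial_PV$ and $\partial_P\eta_Q^2=-2\kappa\,\partial_QV$.
Every solution therefore conserves energy and momentum locally.

We also need a local form of the Bogomol'nyi bound~\cite{Bogomolny}.
Let $\Phi(\eta)=\int_0^\eta\sqrt{2V}$, so that $\Phi(2)=M$.
In any inertial coordinates $(\tau,y)$, with Hamiltonian density $\mathcal H$, set
\begin{equation*}
 \mathcal B=\tfrac12\eta_\tau^2+\tfrac12\bigl(\eta_y\mp\sqrt{2V}\bigr)^2=\mathcal H\mp\partial_y\Phi(\eta),\qquad
 \mathcal J=-\eta_\tau\bigl(\eta_y\mp\sqrt{2V}\bigr).
\end{equation*}
Then $\partial_\tau\mathcal B+\partial_y\mathcal J=0$ and $|\mathcal J|\le\mathcal B$.
Like the energy, $\mathcal B$ can only cross a light ray towards the future.

Suppose that the data on an interval are those of a uniformly moving kink or antikink.
In its rest frame $\mathcal B$ vanishes on the interval, and hence in its past and future domains of dependence.
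There $\eta_\tau=0$, and the field remains the same soliton.
In particular, solitons move freely while their supports are disjoint, and~\eqref{eq:in} holds outside the future light cone of the origin.
On this cone,
\begin{equation}
\begin{aligned}
 \eta(P,0)&=2-K(P),&\quad \eta(0,Q)&=2-K(Q)&\quad&\text{(kink-antikink)},\\
 \eta(P,0)&=K(P),&\quad \eta(0,Q)&=-K(Q)&\quad&\text{(kink-kink)}.
\end{aligned}
\label{eq:data}
\end{equation}
These data do not depend on $v$.

We call $0\le P,Q\le\pi$ the interaction square.
Its side corners are the events where light signals from the first contact reach the outer edges of the solitons.
Its top corner is at $x=0$ and $t=t_*\coloneqq2\pi\sqrt\kappa$.

\section{Kink-antikink scattering}
\label{sec:kak}

In this section $v\to1$, that is, $\kappa\simeq1/(4\gamma^2)\to0$.
The constants $c,C>0$ and those implied by $O(\cdot)$ do not depend on $\kappa$ or on the solution.

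\subsection{Passage of the solitons}

We will show that the field leaves the interaction square as
\begin{align}
 \eta(\pi,Q)&=-1+\cos Q+\kappa\chi_0(Q)+O(\kappa^2),& \chi_0(Q)&=\pi\sin Q-Q(\pi-Q),
 \label{eq:exit}\\
 \eta(\pi,\pi)&=-2+A\kappa^2+O(\kappa^3|\ln\kappa|),& A&=14\zeta(3)-\frac{\pi^4}{6}\approx0.594,
 \label{eq:A}
\end{align}
uniformly for $0\le Q\le\pi$, and that for every fixed $L$
\begin{equation}
 \eta_P(P,\pi)=O(\kappa^2)\qquad\text{for }\pi\le P\le\pi+L .
 \label{eq:flat}
\end{equation}
Note that $\chi_0$ has double zeros at $0$ and $\pi$.

Inside the square write $\eta=\eta_0+r$, where $\eta_0=\cos P+\cos Q$ describes free passage.
Let $d=\pi-P-Q$ and $S_0=\sgn d$.
Equation~\eqref{eq:integral} gives $|r|\le\kappa PQ$ and
\begin{equation}
 r=\kappa h+\kappa\iint r-\kappa\iint\bigl[S(\eta)-S_0\bigr],
 \label{eq:r}
\end{equation}
where the integrals run over $[0,P]\times[0,Q]$ and, with $a_+=\max(a,0)$,
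\begin{equation*}
 h=\iint(\eta_0-S_0)=Q\sin P+P\sin Q-PQ+(P+Q-\pi)_+^2 .
\end{equation*}
We have $h(\pi,Q)=h(\pi-Q,Q)=\chi_0(Q)$, and $h$ vanishes together with its gradient at $(\pi,\pi)$.

In the interior of the square, $S(\eta)$ can differ from $S_0$ in three ways.
\begin{itemize}
\item The field may reach $2$.
Since $2-\eta_0\ge2(P^2+Q^2)/\pi^2\ge4PQ/\pi^2$, this is impossible for $\kappa<4/\pi^2$.
\item The signs of $\eta$ and $\eta_0$ may differ.
We have
\begin{equation*}
 |\eta_0|=2\Bigl|\sin\frac d2\Bigr|\cos\frac{P-Q}2\ge\frac{2|d|}{\pi^2}\min(P,Q),\qquad |r|\le\kappa\pi\min(P,Q),
\end{equation*}
so this happens only in the band $|d|\le\kappa\pi^3/2$.
\item The field may reach $-2$.
If $\rho$ is the Euclidean distance from $(P,Q)$ to $(\pi,\pi)$, then $\eta_0+2\ge2\rho^2/\pi^2$, so this requires $\rho^2=O(\kappa)$.
\end{itemize}
These sets have area $O(\kappa)$.
Equation~\eqref{eq:r} then gives $r=\kappa h+O(\kappa^2)$, which proves~\eqref{eq:exit}.

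For the next order we insert this estimate back into~\eqref{eq:r}.
Since $h=O(\rho^2)$, we now have $\eta+2\ge c\rho^2-C\kappa^2$, and the third set has area only $O(\kappa^2)$.
In the band, $\eta=d\sin Q+\kappa\chi_0(Q)+O(\kappa^2)$.
At fixed $Q$ the change of sign thus moves from $d=0$ to $d=-\kappa\chi_0/\sin Q+O(\kappa^2/\sin Q)$.
As the band has width $O(\kappa)$,
\begin{equation*}
 \int_0^\pi dP\,\bigl[S(\eta)-S_0\bigr]_{\text{band}}
 =\frac{2\kappa\chi_0(Q)}{\sin Q}+O\Bigl(\min\Bigl\{\kappa,\frac{\kappa^2}{\sin Q}\Bigr\}\Bigr).
\end{equation*}
Consequently
\begin{equation*}
 r(\pi,\pi)=\kappa^2\left[\int_0^\pi\!\!\int_0^\pi h\,dP\,dQ-2\int_0^\pi\frac{\chi_0}{\sin Q}\,dQ\right]+O(\kappa^3|\ln\kappa|).
\end{equation*}
The first integral is $2\pi^2-\pi^4/4+\pi^4/12$.
The second is $\pi^2-7\zeta(3)$, because $Q(\pi-Q)=(8/\pi)\sum_{k\text{ odd}}k^{-3}\sin kQ$ and $\int_0^\pi dQ\,\sin kQ/\sin Q=\pi$ for odd $k$.
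This proves~\eqref{eq:A}.

Finally, consider the rectangle $\pi\le P\le\pi+L$, $0\le Q\le\pi$.
There~\eqref{eq:integral} gives $\eta=-1+\cos Q+O(\kappa Q)$, so $\eta<0$ for $Q>C\kappa$.
Let $\delta$ be the largest value of $\pi-Q$ at a point of the rectangle with $\eta\le-2$, or zero if there is no such point.
For $C\kappa<Q<\pi-\delta$ we have $V'(\eta)=-\cos Q+O(\kappa)$.
Hence
\begin{equation*}
 \eta_P=-\kappa\int_0^QdQ'\,V'(\eta)=\kappa\sin Q+O(\kappa^2+\kappa\delta).
\end{equation*}
Integrating from $P=\pi$, with~\eqref{eq:exit} and $\sin Q\ge0$, we get $\eta+2\ge c(\pi-Q)^2-C(\kappa^2+\kappa\delta)$.
It follows that $c\delta^2\le C(\kappa^2+\kappa\delta)$, so $\delta=O(\kappa)$.
This proves~\eqref{eq:flat}.

\subsection{Shockwave}

By~\eqref{eq:A}, \eqref{eq:flat} and parity, the field misses the vacuum by a nearly constant amount on the future light cone of the top corner, close to that corner.
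These are the data of the signum-Gordon shockwave of Arod\'z, Klimas and Tyranowski~\cite{AKT}.
Its profile solves
\begin{equation*}
 (zW')'=-\sgn W,\qquad W(z)=A-z\ \text{ for }0\le z\le A .
\end{equation*}
The quantity $\frac12(zW')^2+z|W|$ has derivative $|W|\ge0$, so the zeros of $W$ are simple and do not accumulate.
We claim that, for every fixed $L$,
\begin{equation}
 \eta(t,x)=-2+\kappa^2\,W\!\left(\frac{(t-t_*)^2-x^2}{4\kappa^2}\right)+o(\kappa^2)
 \label{eq:shock}
\end{equation}
uniformly for $|x|\le t-t_*\le L\kappa$.

To prove this, put $P=\pi+\sqrt\kappa\,p$, $Q=\pi+\sqrt\kappa\,q$ and $\eta=-2+\kappa^2Y$, with $0\le p,q\le L$.
Then $Y_{pq}=-V'(\eta)$.
On the axes $Y\to A$, with tangential derivatives $O(\sqrt\kappa)$.
The functions $Y$ are therefore uniformly bounded and uniformly Lipschitz, and $Y_{pq}=-\sgn Y+\kappa^2Y$.
Any limit along a subsequence satisfies
\begin{equation}
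 Y=A-\int_0^p\!\!\int_0^qF,\qquad |F|\le1,\qquad F=\sgn Y\ \text{ where }Y\neq0 .
 \label{eq:limit}
\end{equation}
It remains to show that $W(pq)$ is the only such function.

Suppose that $Y=W(pq)$ for $pq\le z_1$, which is true for $z_1=0$.
If $W(z_1)\ne0$, then $Y$ and $W$ have the same sign slightly beyond the curve $pq=z_1$, by continuity.
If $W(z_1)=0$, then $Y_q=pW'(z_1)$ is bounded away from zero on this curve.
As $Y_q$ is Lipschitz in $p$, it keeps its sign nearby, and again $Y$ and $W$ have the same sign slightly beyond the curve.
In both cases~\eqref{eq:limit} extends the equality past $z_1$.
This proves~\eqref{eq:shock}.

For example, the field first returns to the vacuum on the hyperbola $(t-t_*)^2-x^2\simeq4A\kappa^2$.
After that $W=z-A-2A\ln(z/A)$, so the field overshoots the vacuum by $(2\ln2-1)A\kappa^2\approx0.229\,\kappa^2$ at leading order.

\subsection{Internal modes}
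\label{sec:modes}

We now follow the soliton that leaves to the right.
Define
\begin{equation*}
 \sigma=\kappa(P-\pi),\qquad y=Q-\sigma,\qquad \tau=Q+\sigma,\qquad \eta=K(\pi-y)-2+\varphi .
\end{equation*}
Here $(\tau,y)$ are inertial coordinates moving with velocity $v$, with the spatial axis reversed.
The lines of constant $\sigma$ are light rays.
We will show that, for every fixed $\sigma_0$,
\begin{equation}
 \varphi=\kappa\chi+o(\kappa)\qquad\text{uniformly for }0\le\sigma\le\sigma_0,\quad0\le y\le\pi,
 \label{eq:vibration}
\end{equation}
where $\chi$ is the solution of
\begin{equation}
 \chi_{\tau\tau}-\chi_{yy}-\chi=0,\qquad \chi|_{y=0}=\chi|_{y=\pi}=0,\qquad \chi|_{\sigma=0}=\chi_0(y).
 \label{eq:linear}
\end{equation}
Let a prime denote the $y$ derivative along a ray.
The conserved energy of~\eqref{eq:linear} is
\begin{equation}
 \Delta_0=\frac12\int_0^\pi dy\,(\chi'^2-\chi^2)=\frac12\left(\frac{\pi^3}3-\frac{\pi^5}{30}\right)=\frac{\pi^3(10-\pi^2)}{60}\approx0.0674 .
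 \label{eq:Delta0}
\end{equation}
We evaluated it at $\sigma=0$, where the translation $\pi\sin y$ in $\chi_0$ does not contribute.

The field equation cannot be linearized at the edges of the kink, so we use the conservation laws instead.
Let $Q_0=\pi+\sigma_0+1$.
The energy in the moving frame that crosses a ray is
\begin{equation*}
 E(\sigma)=\int_0^{Q_0}dQ\,\bigl(\tfrac12\eta_Q^2+V\bigr).
\end{equation*}
It does not increase with $\sigma$, since nothing enters through $Q=0$ and energy can only leave through $Q=Q_0$.
We have $V(u)\ge u-u^2/2$ for all $u$, with equality on $[0,2]$.
Expanding this quadratic expression around the kink and integrating by parts, we obtain
\begin{equation}
 E(\sigma)-M=\frac12\int_0^\pi dy\,(\varphi'^2-\varphi^2)+R(\sigma).
 \label{eq:split}
\end{equation}
The remainder $R$ is the sum of two non-negative terms: the excess of $V$ over the parabola on $0\le y\le\pi$, and the energy outside this interval.

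At $\sigma=0$, both $\varphi$ and $\varphi'$ are $O(\kappa)$ on $[0,\pi]$ by~\eqref{eq:integral}, and $\eta$ leaves $[-2,0]$ by at most $O(\kappa^2)$ by~\eqref{eq:exit}.
On $[\pi,Q_0]$ both are $O(\kappa^2)$ by~\eqref{eq:A}, \eqref{eq:flat} and parity.
Hence $E(0)-M=O(\kappa^2)$.
The flux of $\mathcal B$ through the same ray is $E(0)+\Phi(\eta(\pi,Q_0))$, which is also $O(\kappa^2)$.

Since $\varphi_\tau^2\le2\mathcal B$, it follows that $\iint\varphi_\tau^2=O(\kappa^2)$ over the region in~\eqref{eq:vibration}.
Integration in $\tau$ gives $\int_0^\pi\varphi^2dy=O(\kappa^2)$ on each ray.
Now~\eqref{eq:split} shows that $\int_0^\pi\varphi'^2dy$ and $R$ are $O(\kappa^2)$ as well.
These bounds make $\varphi/\kappa$ uniformly bounded and equicontinuous.

The bound on $R$ produces the boundary conditions.
On each ray the field is in the vacuum at $y=-\sigma$, so the energy in $y<0$ is at least $|\Phi(\varphi)|\ge c|\varphi|^{3/2}$, with $\varphi$ taken at $y=0$.
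On $[\pi,\pi+1]$, either $\varphi$ changes by half of its value at $y=\pi$, which has a cost of the same order, or $V\ge c|\varphi|_{y=\pi}$ throughout, which costs more.
Thus $\varphi=O(\kappa^{4/3})$ at both edges.

On compact subsets of $0<y<\pi$ and for small $\kappa$, the field lies strictly between two vacua, and $\varphi$ obeys the linear equation exactly.
Every limit of $\varphi/\kappa$ therefore solves~\eqref{eq:linear}.
This linear problem has a unique finite-energy solution, which proves~\eqref{eq:vibration}.

We can also distribute the energy among the modes $\psi_j=e^{i\omega_j\tau}\sin jy$ of refs.~\cite{Bazeia,HK2}, where $\omega_j=\sqrt{j^2-1}$ and $j\ge2$.
The energy of $\chi$ in mode $j$ is $|\Omega_j|^2/\pi$, with $\Omega_j=\int_0^\pi dy\,(\chi_\tau\psi_j-\chi\,\partial_\tau\psi_j)$.
This pairing is conserved, and on the ray $\sigma=0$ it equals $2\int_0^\pi dy\,\chi_0'\,e^{i\omega_jy}\sin jy$.
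The integral is elementary, and mode $j$ receives the energy
\begin{equation*}
 \frac{16j^2}{\pi}\bigl(\pi\cos\vartheta_j-4\omega_j\sin\vartheta_j\bigr)^2\kappa^2,\qquad \vartheta_j=\frac\pi2(j-\omega_j).
\end{equation*}
The lowest mode gets $0.0275\,\kappa^2$, only about $41\%$ of the total $\Delta_0\kappa^2$.

\section{Kink-kink scattering}
\label{sec:kk}

We return to arbitrary $0<v<1$.
The field is odd, so it is enough to consider $P\ge Q$, with $\eta(P,P)=0$.

\subsection{Exact solution}

We will prove that, in the whole triangle $0\le Q\le P\le\pi$,
\begin{equation}
 \eta=1-\cos\bigl[\sqrt\kappa\,(P-Q)\bigr]+\int_Q^Pds\,J_0\Bigl(2\sqrt{\kappa(P-s)(s-Q)}\Bigr)\,n(s),
 \label{eq:exact}
\end{equation}
where $J_0$ is the Bessel function and
\begin{equation}
 n(P)=\sin\epsilon P-\int_0^Pds\,g(s)\bigl[1-\cos\epsilon(P-s)\bigr],\qquad
 g(s)=\sum_{k=0}^\infty\frac{\kappa^{k+1}s^{2k}}{k!\,(k+1)!}.
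 \label{eq:n}
\end{equation}
Denote the right-hand side of~\eqref{eq:exact} by $\bar\eta$.
We check that it solves the linear problem, then that it stays between $0$ and $2$, and finally that every solution equals it.

Formula~\eqref{eq:exact} is Riemann's representation of the solution of $\bar\eta_{PQ}=\kappa(\bar\eta-1)$ with $\bar\eta=0$ and $\bar\eta_P=n$ on the diagonal.
To find its value at $Q=0$ we use Laplace transforms.
For large $\lambda$ let $\mu=\lambda+\kappa/\lambda$.
Then $\hat g(\mu)=\kappa/\lambda$ and $\mu^2+\epsilon^2=(\lambda^2+1)(\lambda^2+\kappa^2)/\lambda^2$.
The transform at $\lambda$ of the integral in~\eqref{eq:exact} is
\begin{equation*}
 \frac{\hat n(\mu)}\lambda=\frac{\epsilon\,(\mu-\epsilon\kappa/\lambda)}{\lambda\mu(\mu^2+\epsilon^2)}
 =\frac\lambda{\lambda^2+\kappa}-\frac\lambda{\lambda^2+1}.
\end{equation*}
Hence $\bar\eta(P,0)=1-\cos P$, as required by~\eqref{eq:data}.
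Equivalently, $\bar\eta$ is the unique solution of the Volterra equation
\begin{equation}
 \bar\eta=\cos Q-\cos P+\kappa\int_Q^P\!dP'\!\int_0^Q\!dQ'\,(\bar\eta-1).
 \label{eq:volterra}
\end{equation}

Next we show that $0<n\le1$ on $(0,\pi]$.
The upper bound is clear from~\eqref{eq:n}.
For the lower bound, we integrate the term $k=0$ exactly and use $1-\cos u\le u^2/2$ in the others.
The term $k\ge1$ is then at most
\begin{equation*}
 \frac{\epsilon^2\kappa^{k+1}P^{2k+3}}{(2k+1)(2k+2)(2k+3)\,k!\,(k+1)!}.
\end{equation*}
The ratio of consecutive bounds is $\kappa P^2(2k+1)/[(k+2)^2(2k+5)]\le\kappa\pi^2/21<\kappa/2$.
Summing the geometric series,
\begin{equation}
 n(P)\ge\frac{\sin\epsilon P}\epsilon-\kappa P-\frac{\epsilon^2\kappa^2P^5}{60(2-\kappa)},\qquad0\le P\le\pi .
 \label{eq:lower}
\end{equation}
Euler's product for the sine can be rearranged as
\begin{equation*}
 \sin\pi\epsilon=\pi\epsilon\kappa\prod_{k=1}^\infty\left[1+\frac{\epsilon\kappa}{k(k+1)}\right]\ge\pi\epsilon\kappa(1+\epsilon\kappa).
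\end{equation*}
Since $\epsilon/(2-\kappa)\le1/2$, we obtain $n(\pi)\ge\epsilon\kappa^2(\pi-\pi^5/120)>0$.
Moreover, $n(0)=0$, and differentiating~\eqref{eq:n} gives
\begin{equation}
 n''(P)+\epsilon^2n(P)=-\epsilon^2\int_0^Pds\,g(s).
 \label{eq:ode}
\end{equation}
For $\epsilon<1$ the operator $-d^2/dP^2-\epsilon^2$ has a positive Dirichlet Green function on $[0,\pi]$.
Therefore $n(P)\ge n(\pi)\sin\epsilon P/\sin\epsilon\pi>0$ on $(0,\pi]$.

It follows that $\bar\eta>0$ for $P>Q$.
Indeed, the argument of $J_0$ is at most $x=\sqrt\kappa(P-Q)<\pi$.
If $x\le2.4$, it lies below the first zero of $J_0$, and both contributions to~\eqref{eq:exact} are positive.
If $x>2.4$, then $1-\cos x>1.7$, while $J_0>-0.41$ shows that the integral exceeds $-0.41\pi>-1.3$.

For the upper bound, the difference $D=\bar\eta-1+\cos(P-\kappa Q)$ satisfies
\begin{equation*}
 D=-(1-\cos\epsilon Q)+\kappa\int_Q^P\!dP'\!\int_0^Q\!dQ'\,D .
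\end{equation*}
Iteration gives $D\le0$.
Hence $\bar\eta<2$, except at the corner $(\pi,0)$.

Now let $\eta$ be any solution.
By~\eqref{eq:integral},
\begin{equation}
 \eta_P=\sin P-\kappa\int_0^QdQ'\,V'(\eta).
 \label{eq:etaP}
\end{equation}
For small $P\ge Q$ this is at least $\sin P-\kappa P>0$.
Thus $0<\eta<2$ off the diagonal, so $\eta$ solves~\eqref{eq:volterra} and equals $\bar\eta$ for small $P$.
Suppose that the equality holds for $P\le P_1$, with $0<P_1<\pi$.
By dominated convergence, the right-hand side of~\eqref{eq:etaP} tends to $n(P_1)>0$ at the point $(P_1,P_1)$.
Hence $0<\eta<2$ near this point for $P>Q$, and the same holds near the rest of the segment $P=P_1$ by continuity.
The equality therefore extends past $P_1$, which completes the proof of~\eqref{eq:exact}.

\subsection{Inelasticity}

The energy on the half-line $x>0$ is constant and equals $\gamma M$.
The momentum $\Pi=-\int_0^\infty dx\,\eta_t\eta_x$ starts from $-\gamma vM$ and obeys $\dot\Pi=\frac12\eta_x(t,0)^2$.
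We measure the inelasticity by the energy in excess of $M$ in the frame moving with velocity $v$:
\begin{equation}
 \Delta(t)=\gamma(\gamma M-v\Pi)-M
 =\frac\gamma2\int_0^\infty dx\left[(\eta_t+v\eta_x)^2+\Bigl(\frac{\eta_x}\gamma-\sqrt{2V}\Bigr)^2\right].
 \label{eq:Delta}
\end{equation}
It vanishes exactly when the half-line contains a free kink with velocity $v$ and nothing else.
Energy conservation allows no other speed for a pair of free kinks.
We therefore call the collision elastic if $\Delta$ vanishes at some time.

Let $\nu(P)=\eta_P(P,P)$, which equals $\sqrt\kappa\,\eta_x(t,0)$ at $t=2\sqrt\kappa P$.
The momentum balance becomes
\begin{equation}
 \Delta(2\sqrt\kappa P)=\frac\epsilon{2\kappa}\left[\frac{\pi\epsilon}2-\int_0^Pds\,\nu(s)^2\right],\qquad \nu=n\ \text{ on }[0,\pi].
 \label{eq:balance}
\end{equation}
Our main result is that
\begin{equation}
 \Delta(t)>0\quad\text{for all }t\text{ and all }\tfrac1{15}\le v<1 .
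 \label{eq:inelastic}
\end{equation}
The proof needs no information about the field after it leaves the interaction square.

Suppose that $\Delta$ vanishes at some time.
By section~\ref{sec:kinks}, the field is then a receding pair of free kinks for all $t\ge T$, where $T$ is the time at which their edges touch.
We have $T>0$ because $\Pi<0$ for $t\le0$.
The function $\eta(T-t,x)$ is another solution with the same incoming state, so~\eqref{eq:exact} applies to it too.
With $P_T=T/(2\sqrt\kappa)$, this means that
\begin{equation*}
 \nu(P)=n(P)\ \text{ for }0<P<\pi,\qquad \nu(P)=n(P_T-P)\ \text{ for }P_T-\pi<P<P_T .
\end{equation*}
There are two cases.
\begin{itemize}
\item If $P_T<2\pi$, the two intervals overlap.
Since $n$ is entire, $n(P)=n(P_T-P)$ for all $P$.
The left-hand side of~\eqref{eq:ode} is then symmetric about $P_T/2$, whereas the right-hand side is strictly decreasing.
This case is impossible at any velocity.
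\item If $P_T\ge2\pi$, the intervals are disjoint.
Then $\Delta(T)=0$ and~\eqref{eq:balance} require $2\int_0^\pi n^2\,dP\le\pi\epsilon/2$.
\end{itemize}
Since $v\ge1/15$ means $\epsilon\ge1/8$, it remains to show that
\begin{equation}
 \int_0^\pi dP\,n^2>\frac{\pi\epsilon}4\qquad\text{for }\tfrac18\le\epsilon<1 .
 \label{eq:impulse}
\end{equation}
Physically, this says that the momentum $\Pi$ has already changed sign at $t=t_*$.

Using $\sin u\ge u-u^3/6$ in~\eqref{eq:lower}, we get
\begin{equation*}
 n\ge\epsilon(P-b\epsilon P^3)\qquad\text{for any}\quad b\ge\frac16+\frac{\pi^2\kappa^2}{60(2-\kappa)} .
\end{equation*}
Integrating the square of the positive part gives $\int_0^\pi n^2dP\ge\pi\epsilon f(X)/(3b)$, where $X=\pi^2b\epsilon$ and
\begin{equation*}
 f(X)=3X\int_0^1du\,(u-Xu^3)_+^2=
 \begin{cases}
 X-\frac65X^2+\frac37X^3&\text{ for }X\le1,\\[2pt]
 \frac8{35}X^{-1/2}&\text{ for }X\ge1 .
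 \end{cases}
\end{equation*}
We need $f(X)>3b/4$.
The function $f$ first increases and then decreases, so it suffices to check the ends of an interval.
\begin{itemize}
\item For $1/8\le\epsilon\le2/5$ we may take $b=0.28$.
Then $0.34<X<1.11$, and $f>0.216$ at both ends, while $3b/4=0.21$.
\item For $2/5\le\epsilon<1$ we may take $b=0.21$.
Then $0.82<X<2.08$, and $f>0.158$ at both ends, while $3b/4=0.1575$.
\end{itemize}
This proves~\eqref{eq:impulse}, and with it~\eqref{eq:inelastic}.

\subsection{Excitation energy}

By~\eqref{eq:balance}, $\Delta$ never increases.
For every $v$ and all $t\ge t_*$ we thus have the explicit bound
\begin{equation}
 \Delta(t)\le\Delta(t_*)=\frac\epsilon{2\kappa}\left[\frac{\pi\epsilon}2-\int_0^\pi dP\,n^2\right].
 \label{eq:upper}
\end{equation}
We now show that this bound is sharp for $v\to1$.
For every fixed $\sigma_0$,
\begin{equation}
 \Delta(t)=\frac{\pi^3(10-\pi^2)}{60}\,\kappa^2+o(\kappa^2)\qquad\text{for }t_*\le t\le t_*+\frac{2\sigma_0}{\sqrt\kappa}.
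 \label{eq:law}
\end{equation}

We use the coordinates of section~\ref{sec:modes}, with $\eta=K(\pi-y)+\varphi$, and let each ray end at $x=0$ instead of $Q=Q_0$.
The conservation laws give $E(\sigma)=M+\Delta(t_*+2\sigma/\sqrt\kappa)$.
The solution~\eqref{eq:exact} is entire in $P$, $Q$ and $\kappa$.
One iteration of~\eqref{eq:volterra} yields
\begin{equation*}
 \eta(\pi,Q)=1+\cos Q+\kappa\chi_0(Q)+O(\kappa^2),
\end{equation*}
and this expansion can be differentiated in $Q$.
The deformation is the same as in~\eqref{eq:exit}.
Here $R(0)=0$, so~\eqref{eq:split} and~\eqref{eq:Delta0} give $\Delta(t_*)=\Delta_0\kappa^2+O(\kappa^3)$.

The proof of~\eqref{eq:vibration} now applies with two changes.
The flux of $\mathcal B$ through a ray equals $\Delta$, and its flux through $x=0$ is outgoing because $\Delta$ does not increase.
The estimate at $y=\pi$ is obtained like the one at $y=0$, because the field is in a vacuum at both ends of the ray.
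Thus $\varphi/\kappa\to\chi$ in this channel as well.

On each ray $\varphi'/\kappa$ converges weakly in $L^2$.
By lower semicontinuity, the first term on the right of~\eqref{eq:split} is at least $\Delta_0\kappa^2-o(\kappa^2)$.
The left-hand side is at most $\Delta(t_*)$, and $R\ge0$.
Taking $\sigma=\sigma_0$ and using the monotonicity of $\Delta$ proves~\eqref{eq:law}.

The same comparison shows that $R(\sigma)=o(\kappa^2)$ for each fixed $\sigma$.
At leading order, the whole excess energy is therefore a vibration inside the kink.
It amounts to about $0.043\,\kappa^2$ of the kink mass, a small number because $\pi^2$ is close to $10$.
This is consistent with the absence of visible radiation in ref.~\cite{HK}.

\section{Conclusions}
\label{sec:conclusions}

We solved the kink-kink collision in the interaction square for every velocity.
Combined with time reversal and the momentum balance, the solution shows that the collision is inelastic for all $v\ge1/15$.
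This corrects the conclusion drawn from simulations in ref.~\cite{HK}.
We do not claim that radiation is emitted: in fast collisions, at leading order and for any fixed proper time, the excess energy stays in the internal modes.

For $v\to1$ the two channels excite the same vibration, with energy $\pi^3(10-\pi^2)\kappa^2/60$ per soliton.
They differ in what is left at the center.
In the kink-kink case parity keeps the field there at the vacuum.
In the kink-antikink case it misses the vacuum by $[14\zeta(3)-\pi^4/6]\kappa^2$, and this step develops into the signum-Gordon shockwave.
The vibration energy and the shockwave amplitude both decrease as $\gamma^{-4}$.

Several questions remain open.
For $v<1/15$ our argument shows only that an elastic kink-kink collision would have to last at least $2t_*$.
For larger $v$ we know that $\Delta(t)$ is positive and non-increasing, but not whether its limit as $t\to\infty$ is positive.
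Our kink-antikink results are asymptotic in $v\to1$ and hold for bounded proper times.
They do not determine the critical velocity or describe the decay of the shockwave into oscillons.

\end{document}
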